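# The exact minimal coverage of convex confidence sets based on the Lasso and other convex penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald and Schneider found the minimal coverage probability of a confidence set based on the Lasso when the design has full column rank and the set satisfies a design-dependent shape condition. For Gaussian errors, we prove their formula for every convex set, and we extend it to every convex penalty and to designs of any rank. The main step is a Gaussian inequality for proximal maps. As consequences we obtain the shortest fixed-length Lasso intervals for arbitrary full-rank designs, and we solve the minimum-volume problem of Ewald and Schneider in an explicit range of tuning parameters.

## 1. Setting and previous results

Let $y=X\beta+\varepsilon$, where $X\ne0$ is a fixed $n\times p$ matrix and $\varepsilon\sim N(0,\sigma^2I_n)$. Let $J:\mathbb R^p\to\mathbb R$ be convex, and let
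$$\hat\beta\in\operatorname*{argmin}_b\ \tfrac12|y-Xb|^2+J(b).$$
We assume that a minimizer exists for every $y$, as it does when $J$ is a seminorm. The Lasso is the case $J(b)=\sum_j\lambda_j|b_j|$ with $\lambda_j\ge0$, and we write $\Lambda=\operatorname{diag}(\lambda_j)$. All sets are assumed to be Borel.

When $X$ has full column rank, put $C=X'X$ and $\Omega=C^{-1}$. The minimal coverage of the confidence set $\hat\beta-M$ is
$$\kappa(M)=\inf_{\beta\in\mathbb R^p}P_\beta(\hat\beta-\beta\in M).$$
For $d\in\{-1,1\}^p$, let
$$u^d=\Omega(X'\varepsilon-\Lambda d)\sim N(-\Omega\Lambda d,\sigma^2\Omega).$$

The strongest exact result that I know of is the main theorem of Ewald and Schneider [4]. It says that for the Lasso with full column rank,
$$\kappa(M)=\min_{d\in\{-1,1\}^p}P(u^d\in M),\tag{1}$$
provided that $M$ satisfies their *Condition A*. This condition can be written as
$$m\in M\ \text{ and }\ z_j\,(C(m-z))_j\ge0\text{ for all }j\quad\Longrightarrow\quad z\in M.\tag{A}$$

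Their theorem extends the interval formula of Pötscher and Schneider [10] for orthogonal designs. Later work keeps the shape restriction. Ewald's thesis [3] uses a design-dependent condition, and Kramlinger, Schneider and Krivobokova [9] carry the result for the least-squares ellipsoid over to mixed models. The law of the Lasso at each fixed $\beta$ is given in [5] as a sum of $3^p$ integrals, which does not by itself identify the infimum over $\beta$.

Condition A excludes basic shapes. For example, the slab $\{|m_1|\le a\}$, which describes an interval for $\beta_1$, violates it unless the first regressor is orthogonal to all the others (see the proof of Proposition 6). For this reason, [4] obtains intervals by projecting other sets, and finds the best such projection only for $p=2$. It also leaves open the shape of minimal volume.

## 2. New results

Let $\mathcal E$ be the column space of $X$, and let $\Pi$ be the orthogonal projection onto it. Write $J^*$ for the convex conjugate of $J$, and put
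$$K=\overline{\{k\in\mathcal E:J^*(X'k)<\infty\}}.$$
For the Lasso, $K$ is the polytope $\{k\in\mathcal E:|(X'k)_j|\le\lambda_j\text{ for all }j\}$.

**Theorem 1.** *For every design $X$, every convex penalty $J$ as above, and every convex set $M\subseteq\mathcal E$,*
$$\inf_{\beta\in\mathbb R^p}P_\beta(X\hat\beta-X\beta\in M)=\inf_{k\in K}P(\Pi\varepsilon-k\in M).\tag{2}$$
*If $K$ is compact, the infimum on the right is attained at an extreme point of $K$. If $X$ has full column rank, then for every convex $M\subseteq\mathbb R^p$,*
$$\kappa(M)=\inf_{s\in\operatorname{dom}J^*}P\big(\Omega(X'\varepsilon-s)\in M\big).\tag{3}$$
*In particular, the Lasso formula (1) holds for every convex set.*

The set $M$ need not be symmetric, bounded or closed, and it need not contain $0$. The theorem thus covers intervals for contrasts, simultaneous rectangles, regions for subvectors, and balls of any norm. The admissible penalties include SLOPE, the group and fused Lasso, and the nuclear norm. Formula (2) allows $p>n$, where $X\beta$ is the identifiable parameter.

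Theorem 1 rests on the following inequality. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^r$, with density $\phi$. For convex $f:\mathbb R^r\to\mathbb R$, write
$$\operatorname{prox}_f(z)=\operatorname*{argmin}_u\ \tfrac12|z-u|^2+f(u),\qquad K_f=\overline{\operatorname{dom}f^*}.$$

**Theorem 2.** *Let $f:\mathbb R^r\to\mathbb R$ and $M\subseteq\mathbb R^r$ be convex. Let $Z\sim\gamma$ and $U=\operatorname{prox}_f(Z)$. Then*
$$P(U\in M)\ge\inf_{k\in K_f}\gamma(M+k).\tag{4}$$
*If $f$ is Lipschitz and $M$ has nonempty interior, then more precisely*
$$\mathbb E\left[\frac{\mathbf 1_M(U)}{\gamma(M+Z-U)}\right]\ge1.\tag{5}$$

Section 5 derives the following consequences.

- We find the shortest fixed-length interval based on $\hat\beta$ for any contrast. For a single coefficient it can be shorter than every interval obtained from Condition A by a factor of order $\sqrt p$.
- We find the Lasso confidence set of minimal volume among all Borel shapes, when $\max_d d'\Lambda\Omega\Lambda d\le\sigma^2$.
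- We obtain exact subvector regions for unknown variance, and an asymptotic formula for non-Gaussian errors that is uniform in the tuning parameters.

**Scope.** The proof in [4] is pathwise. It therefore also covers nonconvex sets satisfying (A) and arbitrary error laws, and Theorem 1 does not contain those cases.

No pathwise proof of Theorem 1 is possible, because (1) can fail for convex sets under other error laws. Take $X=I_2$, $\lambda=(1/2,0)$, independent uniform signs as errors, and $M=\{|2m_1-3m_2|\le1\}$. At $\beta=0$ we have $\hat\beta=(\varepsilon_1/2,\varepsilon_2)\notin M$, so $\kappa(M)=0$. But $P(u^d\in M)=1/4$ for every $d$.

## 3. Proof of Theorem 2

We use these standard facts [13, §§23 and 31]:

- $u=\operatorname{prox}_f(z)$ if and only if $z-u\in\partial f(u)$.
- $\operatorname{prox}_f$ is 1-Lipschitz, and $z-\operatorname{prox}_f(z)=\operatorname{prox}_{f^*}(z)$.
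- The range of $\partial f$ lies in $\operatorname{dom}f^*$ and contains the relative interior of $K_f$.

We first replace $\mathbf 1_M$ by a function $g=e^{-V}$, where $V\ge0$ is convex and has a Lipschitz gradient. Define
$$G_g(k)=\int g(u)\phi(u+k)\,du,\qquad p_k(u)=\frac{g(u)\phi(u+k)}{G_g(k)}.$$
The function $G_g$ is positive and continuous.

The first lemma couples all the densities $p_k$ at once. It uses the classical synchronous coupling of Langevin diffusions. Khudiakova, Maas and Pedrotti [7] use that coupling to bound the $W_\infty$ distance between two measures. Klartag and Lehec [8] use a different simultaneous coupling of exponential tilts.

**Lemma 3.** *There is a random 1-Lipschitz map $Y:\mathbb R^r\to\mathbb R^r$ such that $Y(k)$ has density $p_k$ for every $k$.*

*Proof.* Using one Brownian motion $B$ for all $k$, solve
$$\xi_t^k=-\int_0^t\big(\xi^k_s+k+\nabla V(\xi^k_s)\big)\,ds+\sqrt2B_t.$$
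The drift is globally Lipschitz, so for each continuous path $B$ there is a unique solution for every $k$. This is the Langevin diffusion with invariant density $p_k$.

Let $\tilde\xi^k$ be driven by the same $B$, but started from an independent point with density $p_k$. Monotonicity of $\nabla V$ gives $|\xi^k_t-\tilde\xi^k_t|\le e^{-t}|\tilde\xi_0^k|$. Hence $\xi_t^k$ converges in law to $p_k$.

The difference $D_t=\xi^k_t-\xi^l_t$ is continuously differentiable in $t$. Monotonicity of $\nabla V$ also gives
$$\frac d{dt}|D_t|^2\le-2|D_t|^2+2|D_t||k-l|\le|k-l|^2-|D_t|^2.$$
Since $D_0=0$, we get $|D_t|\le|k-l|$. Thus every map $k\mapsto\xi^k_t$ is 1-Lipschitz.

For $t=1,2,\dots$, the values of these maps at $k=0$ are tight. By the Arzelà–Ascoli theorem, the laws of the maps are tight in $C(\mathbb R^r,\mathbb R^r)$ with the topology of locally uniform convergence. Any subsequential limit is supported on the closed set of 1-Lipschitz maps and has the required marginals. ∎

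The second lemma is deterministic.

**Lemma 4.** *Let $f$ be convex and $C^2$, with bounded gradient $F$ and bounded Hessian $H$. For every 1-Lipschitz map $Y:\mathbb R^r\to\mathbb R^r$ and every continuous probability density $\rho$,*
$$\int\rho\big(u-Y(F(u))\big)\det(I+H(u))\,du\ge1.$$

*Proof.* The map $\Psi(u)=u-Y(F(u))$ is Lipschitz. It is also onto. Indeed, for each $x$ the map $u\mapsto x+Y(F(u))$ is continuous with bounded range, so it has a fixed point by Brouwer's theorem. The area formula [6, Chapter 3] now gives
$$\int\rho(\Psi(u))\,|\det D\Psi(u)|\,du=\int\rho(x)\,\#\Psi^{-1}(x)\,dx\ge1.$$

Let $u$ be a point at which $\Psi$ is differentiable; almost every point is one. Choose an orthonormal eigenbasis $v_1,\dots,v_r$ of $H(u)$, with eigenvalues $h_i\ge0$. Since $Y$ is 1-Lipschitz,
$$|D(Y\circ F)(u)v_i|\le\lim_{t\downarrow0}\frac{|F(u+tv_i)-F(u)|}{t}=h_i.$$
Hence $|D\Psi(u)v_i|\le1+h_i$. By Hadamard's determinant inequality,
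$$|\det D\Psi(u)|\le\prod_i(1+h_i)=\det(I+H(u)).$$
This proves the lemma. ∎

We now average Lemma 4 over the random map of Lemma 3. This is a one-sided version of the Kac–Rice method of counting zeros (see [2]).

**Step 1: smooth $f$.** Let $f$ be as in Lemma 4, with $|F|\le L$. For $0<\eta\le1$, let $\rho_\eta$ be a smooth probability density supported in the ball of radius $\eta$ about $0$. The two lemmas and Tonelli's theorem give
$$1\le\int(\rho_\eta*p_{F(u)})(u)\,\det(I+H(u))\,du.$$
Each $p_k$ is continuous, so $(\rho_\eta*p_{F(u)})(u)\to p_{F(u)}(u)$ as $\eta\to0$. With $c_0=\min_{|k|\le L}G_g(k)>0$, we have
$$(\rho_\eta*p_{F(u)})(u)\le c_0^{-1}\exp\big(-\tfrac12(|u|-L-1)_+^2\big).$$
Since $H$ is bounded, dominated convergence gives
$$1\le\int\frac{g(u)}{G_g(F(u))}\,\phi(u+F(u))\det(I+H(u))\,du.$$
The map $u\mapsto z=u+F(u)$ is a $C^1$ diffeomorphism with inverse $\operatorname{prox}_f$. Changing variables, we obtain
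$$\mathbb E\left[\frac{g(U)}{G_g(Z-U)}\right]\ge1.\tag{6}$$

**Step 2: Lipschitz $f$.** Let $f$ be convex and $L$-Lipschitz. Then $f_\eta=f*\rho_\eta$ satisfies the assumptions of Step 1 with the same $L$, and $\|f_\eta-f\|_\infty\le L\eta$. Strong convexity of the two proximal objectives gives
$$|\operatorname{prox}_{f_\eta}(z)-\operatorname{prox}_f(z)|^2\le2L\eta.$$
The random variables inside the expectation in (6) therefore converge as $\eta\to0$, and they are bounded by $1/c_0$. So (6) holds for $f$.

**Step 3: indicators.** Let $M$ be closed and convex with nonempty interior. Take $g_j=\exp(-j\operatorname{dist}(\cdot,M)^2)$. The squared distance to $M$ is convex and has a Lipschitz gradient, so (6) applies. As $j\to\infty$,
$$g_j\downarrow\mathbf 1_M,\qquad G_{g_j}(k)\downarrow\gamma(M+k).$$
Moreover, $|Z-U|\le L$ and $\min_{|k|\le L}\gamma(M+k)>0$. Dominated convergence gives (5).

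If $M$ is not closed, choose closed convex sets with nonempty interior that increase to $\operatorname{int}M$. Dominated convergence gives (5) for $\operatorname{int}M$. The boundary of a convex set is Lebesgue-null, so replacing $\operatorname{int}M$ by $M$ leaves the denominator unchanged and can only increase the numerator. This proves (5).

Since $Z-U\in K_f$, (5) implies (4) for Lipschitz $f$ and sets with nonempty interior. If $M$ has empty interior, the right side of (4) is zero.

**Step 4: general $f$.** Put $f_j(x)=\inf_w\{f(w)+j|x-w|\}$. For large $j$, this function is finite, convex and $j$-Lipschitz. Since $f_j\le f$, we have $K_{f_j}\subseteq K_f$. Therefore
$$P(\operatorname{prox}_{f_j}(Z)\in M)\ge\inf_{k\in K_f}\gamma(M+k).$$
If $k\in\partial f(u)$ and $|k|\le j$, then for all $x$,
$$f_j(x)\ge f(u)+\langle k,x-u\rangle\ge f_j(u)+\langle k,x-u\rangle,$$
so $k\in\partial f_j(u)$. Hence, for each $z$, we have $\operatorname{prox}_{f_j}(z)=\operatorname{prox}_f(z)$ for all large $j$. Bounded convergence proves (4). ∎

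## 4. Proof of Theorem 1

**Reduction.** For $\theta\in\mathcal E$, let $f(\theta)=\inf\{J(b):Xb=\theta\}$. This function is convex. It is finite because $\frac12|Xb|^2+J(b)$ is bounded below. Also
$$X\hat\beta=\operatorname{prox}_f(\Pi y),\qquad f^*(k)=J^*(X'k)\quad(k\in\mathcal E),$$
so $K_f=K$.

Replacing $f(x)$ by $\sigma^{-2}f(\sigma x)$ and $M$ by $M/\sigma$, we may assume that $\sigma=1$. Identify $\mathcal E$ isometrically with $\mathbb R^r$, and put
$$Z=\Pi\varepsilon,\qquad U_\theta=\operatorname{prox}_f(\theta+Z)-\theta,\qquad c=\inf_\theta P(U_\theta\in M),\qquad G(k)=\gamma(M+k).$$
We must show that $c=\inf_KG$. The function $G$ is continuous. It is also log-concave, because marginals of log-concave functions are log-concave [11].

**Lower bound.** We have $U_\theta=\operatorname{prox}_{f(\theta+\cdot)}(Z)$, and translating $f$ does not change $\operatorname{dom}f^*$. So (4) gives $c\ge\inf_KG$.

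**Upper bound.** We show that $G\ge c$ on $K$. We may assume that $M$ is closed, since taking the closure leaves $G$ unchanged and cannot decrease $c$. We may also assume that $c>0$.

*(a) Unbounded directions of $K$.* Choose $t_0$ with $P(|Z|>t_0)<c$. For $k$ in the relative interior of $K$, choose $x$ with $k\in\partial f(x)$ and set $\theta=x+k$. Then $\operatorname{prox}_f(\theta)-\theta=-k$, so $|U_\theta+k|\le|Z|$. The events $\{U_\theta\in M\}$ and $\{|Z|\le t_0\}$ must intersect. Hence $\operatorname{dist}(-k,M)\le t_0$, and by continuity this holds for all $k\in K$.

Let $v$ lie in the recession cone of $K$. Applying this bound to $k+jv$ gives points $m_j\in M$ with $m_j/j\to-v$. For any $m\in M$,
$$m-v=\lim_{j\to\infty}\big((1-1/j)m+m_j/j\big)\in M.$$
Thus $M\subseteq M+v$, and so
$$G(k+v)\ge G(k)\quad\text{for all }k.\tag{7}$$
Let $N$ be the lineality space of $K$. The same inclusion shows that $M+N=M$. Write $K=K_0+N$, where $K_0=K\cap N^\perp$ is closed, convex and contains no line.

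*(b) Exposed points.* Let $k$ be the unique maximizer over $K_0$ of $\langle v,\cdot\rangle$, for some $v\in N^\perp$. (If $K_0$ is a single point, take $v=0$.) Fix $z$ and put $R_t=\operatorname{prox}_{f^*}(tv+z)\in K$. This point minimizes $\psi(w)-t\langle v,w\rangle$, where
$$\psi(w)=f^*(w)+\tfrac12|w-z|^2\ge-f(0).$$
Hence, for every $w\in\operatorname{dom}f^*$ and $t>0$,
$$\langle v,k\rangle\ge\langle v,R_t\rangle\ge\langle v,w\rangle-\frac{\psi(w)+f(0)}t.$$
It follows that $\langle v,R_t\rangle\to\langle v,k\rangle$ as $t\to\infty$.

Let $R_t^0\in K_0$ be the projection of $R_t$ onto $N^\perp$. We claim that $R_t^0\to k$. Otherwise $|R^0_t-k|\ge\delta>0$ along a sequence $t\to\infty$. The points of the segments $[k,R^0_t]$ at distance $\delta$ from $k$ would then accumulate at a second maximizer in $K_0$, a contradiction.

Now $U_{tv}=Z-R_t(Z)$, and this lies in $M$ exactly when $Z-R_t^0(Z)$ does. Since $M$ is closed, Fatou's lemma gives
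$$c\le\limsup_{t\to\infty}P(U_{tv}\in M)\le P(Z-k\in M)=G(k).$$

*(c) All of $K$.* The exposed points of a closed convex set are dense in its extreme points [13, Theorem 18.6]. So $G\ge c$ at every extreme point of $K_0$. By [13, Theorem 18.5], every point of $K$ is a finite convex combination of such points plus a vector in the recession cone of $K$. Log-concavity and (7) now give $G\ge c$ on $K$. This proves (2).

**The remaining assertions.** If $K$ is compact, $G$ has a minimizer on $K$. This minimizer is a convex combination of extreme points, and by log-concavity one of them is also a minimizer.

If $X$ has full column rank, apply (2) to $XM$ and substitute $k=X\Omega s$ and $\Pi\varepsilon=X\Omega X'\varepsilon$. This gives (3). For the Lasso, $\operatorname{dom}J^*$ is the convex hull of the points $\Lambda d$, which gives (1). ∎

## 5. Consequences

Throughout this section, $X$ has full column rank and $0<\alpha<1$. We write $\Phi$ for the standard normal distribution function.

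We will use one observation about the Lasso that comes from [4]. Fix $\varepsilon$ and let $\beta=td$. For large $t$, the vector $\beta+u^d$ has signs $d$ and satisfies the optimality conditions, so $\hat\beta-\beta=u^d$. Hence
$$\kappa(M)\le\min_dP(u^d\in M)\qquad\text{for every Borel set }M.\tag{8}$$

### 5.1 Shortest intervals

**Corollary 5.** *Let $J$ be a seminorm and let $v\ne0$. Put $\tau=\sigma\sqrt{v'\Omega v}$ and $b=J(\Omega v)$. Consider the intervals $v'\hat\beta-[m-a,m+a]$ with nonrandom $m$ and $a$. The unique shortest one with minimal coverage at least $1-\alpha$ for $v'\beta$ is $v'\hat\beta\pm a^*$, where*
$$\Phi\Big(\frac{a^*-b}\tau\Big)-\Phi\Big(\frac{-a^*-b}\tau\Big)=1-\alpha.$$
*Its minimal coverage is exactly $1-\alpha$.*

*Proof.* The seminorm $J$ is the support function of the compact symmetric set $\operatorname{dom}J^*$. So $v'\Omega s$ ranges over $[-b,b]$ as $s$ ranges over this set. Let $Z_1\sim N(0,1)$. For $a>0$, the probability $P(|\tau Z_1+t|\le a)$ is strictly decreasing in $|t|$. By (3), the minimal coverage is its value at $t=|m|+b$. This value is strictly increasing in $a$ and is uniquely maximized in $m$ at $m=0$. ∎

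For the Lasso with orthogonal design, this is the interval of [10].

We now compare it with the method of [4, Section 5.3], for the Lasso and $v=e_1$. Let $a^A$ be the infimum of those $a$ for which some $M\subseteq\{|m_1|\le a\}$ satisfies (A) and $\kappa(M)\ge1-\alpha$.

**Proposition 6.**

1. *If the first column of $X$ is not orthogonal to all the others, then $a^*<a^A$.*
2. *Let $p\ge3$, $\alpha\le1/2$ and $\sigma=\lambda_1=\dots=\lambda_p=1$. There is a design for which all eigenvalues of $\Omega$ lie in $[1-2^{-1/2},1+2^{-1/2}]$ and*
$$a^*\le\tfrac32+\Phi^{-1}(1-\alpha/2),\qquad a^A\ge\tfrac14\big(3+\sqrt{p-2}\big).$$

*Proof.* Let $M\subseteq\{|m_1|\le a\}$ satisfy (A), and let $m\in M$ and $j\ne1$. Put $z=m-(m_j/\Omega_{jj})\Omega e_j$. Then $z_j=0$ and $C(m-z)$ is a multiple of $e_j$, so $z\in M$. Therefore
$$M\subseteq S_a:=\Big\{m:|m_1|\le a,\ \Big|m_1-\frac{\Omega_{1j}}{\Omega_{jj}}m_j\Big|\le a\Big\}.$$

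For part 1, the assumption allows us to choose $j\neq1$ with $\Omega_{1j}\ne0$. Choose $d$ with $(\Omega\Lambda d)_1=b$. Since $u^d$ has a positive density,
$$P(u^d\in S_{a^*})<P(|u^d_1|\le a^*)=1-\alpha.$$
By continuity, $P(u^d\in S_a)<1-\alpha$ for some $a>a^*$. Now (8) gives $a^A>a^*$.

For part 2, let $\Omega$ be symmetric with unit diagonal, $\Omega_{12}=1/2$, and $\Omega_{2i}=1/(2\sqrt{p-2})$ for $i\ge3$. Let all other entries above the diagonal be zero. The eigenvalues of $\Omega$ are $1$ and $1\pm2^{-1/2}$. Take $X=\Omega^{-1/2}$. Then $\tau=1$ and $b=3/2$, which gives the bound on $a^*$.

Take $j=2$ in the definition of $S_a$. For a suitable $d$, the normal variable $u^d_1-u^d_2/2$ has mean
$$\|\Omega(e_1-e_2/2)\|_1=\tfrac14\big(3+\sqrt{p-2}\big).$$
If $a$ is smaller than this mean, then $P(u^d\in S_a)<1/2\le1-\alpha$. Apply (8). ∎

### 5.2 The shape of minimal volume

Consider the Lasso, and let $\phi_d$ be the density of $u^d$. For weights $w=(w_d)$ with $w_d\ge0$, put
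$$q_w=\sum_dw_d\phi_d,\qquad D(w)=\int\min(q_w,1)-\alpha\sum_dw_d.$$
Let $\nu=\sigma^{-2}\max_dd'\Lambda\Omega\Lambda d$.

**Theorem 7.** *The concave function $D$ has a maximizer $w\neq0$. Put $M^*=\{q_w\ge1\}$.*

1. *Every Borel set $M$ with $\kappa(M)\ge1-\alpha$ has $\operatorname{vol}M\ge\operatorname{vol}M^*$. Equality requires that $M$ and $M^*$ differ by a null set.*
2. *If $\nu\le1$, then $M^*$ is convex. Whenever $M^*$ is convex, $\kappa(M^*)=1-\alpha$, so $M^*$ is the shape of minimal volume.*

The worked example in [4, Section 4] has $\sigma=1$, $\lambda_1=\lambda_2=\sqrt n/2$ and $C=n\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)$. There $\nu=1$, so the theorem determines the optimal shape for that example.

*Proof.* Part 1 is a Neyman–Pearson argument with a least favorable mixture. Put $t=\sum_dw_d$. By dominated convergence,
$$t^{-1}\int\min(q_w,1)\le\int\min\Big(\sum_d\phi_d,\ 1/t\Big)\to0\qquad(t\to\infty).$$
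So the continuous function $D$ tends to $-\infty$ as $t\to\infty$, and it attains its maximum. For small $w\ne0$ we have $D(w)=(1-\alpha)t>D(0)$. Hence a maximizer $w$ is nonzero.

The function $q_w$ is real analytic and nonconstant, so $\{q_w=1\}$ is a null set. Differentiating under the integral, from the right if $w_d=0$, gives
$$\partial_dD(w)=1-\alpha-P(u^d\in M^*).$$
Optimality of $w$ therefore implies
$$P(u^d\in M^*)\ge1-\alpha\ \text{ for all }d,\quad\text{with equality if }w_d>0.\tag{9}$$

Suppose that $\kappa(M)\ge1-\alpha$ and $\operatorname{vol}M<\infty$. By (8) and (9),
$$\int_Mq_w\ge(1-\alpha)t=\int_{M^*}q_w.$$
Since $M^*$ is bounded, we conclude that
$$\operatorname{vol}M-\operatorname{vol}M^*\ge\int_M(1-q_w)-\int_{M^*}(1-q_w)=\int_{M\triangle M^*}|1-q_w|.$$
This proves part 1.

For part 2, use the coordinates $x=\sigma^{-1}C^{1/2}u$, and put $k_d=\sigma^{-1}\Omega^{1/2}\Lambda d$. Then $q_w$ is proportional to
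$$e^{-|x|^2/2}\sum_dw_d\,e^{-|k_d|^2/2-\langle k_d,x\rangle}.$$
The Hessian of its logarithm is $-I+\Sigma_x$, where $\Sigma_x$ is the covariance matrix of a probability distribution on the points $k_d$. Since $|k_d|^2\le\nu$, we have $\Sigma_x\preceq\nu I$. So for $\nu\le1$, the function $q_w$ is log-concave and $M^*$ is convex. Whenever $M^*$ is convex, Theorem 1 and (9) give $\kappa(M^*)=1-\alpha$. ∎

When $M^*$ is not convex, only the lower bound in part 1 is proved, and the optimal shape remains open.

### 5.3 Unknown variance

Let $n>p$ and $\hat\sigma^2=|y-\Pi y|^2/(n-p)$. Tune the Lasso by $\Lambda=\hat\sigma\Lambda_0$, with $\Lambda_0$ fixed. For a $q\times p$ matrix $A$ of rank $q$, put
$$B=(A\Omega A')^{-1/2}A,\qquad\delta=\max_d|B\Omega\Lambda_0d|.$$
The next result gives exact confidence ellipsoids for $A\beta$, and exact intervals when $q=1$.

**Corollary 8.** *Let $T$ have the standard $q$-variate $t$ distribution with $n-p$ degrees of freedom. For all $a>0$ and $\sigma>0$,*
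$$\inf_\beta P_\beta\big(|B(\hat\beta-\beta)|\le a\hat\sigma\big)=P(|T-\delta e_1|\le a).$$

*Proof.* The variable $\hat\sigma$ is independent of $X'\varepsilon$ and does not depend on $\beta$. Conditionally on $\hat\sigma$, Theorem 1 bounds the coverage below by
$$\min_dP\big(|\sigma Z-\hat\sigma B\Omega\Lambda_0d|\le a\hat\sigma\ \big|\ \hat\sigma\big),$$
where $Z=\sigma^{-1}B\Omega X'\varepsilon\sim N(0,I_q)$. The Gaussian measure of a ball decreases with the norm of its center. So a sign vector $d^*$ attaining $\delta$ is a minimizer for every value of $\hat\sigma$. Averaging over $\hat\sigma$ gives the lower bound. The argument for (8), with $\beta=td^*$ and $t\to\infty$, gives the matching upper bound. ∎

### 5.4 Non-Gaussian errors

Now let the errors be i.i.d. with mean $0$ and variance $\sigma^2$. Write $\kappa_0(M)$ for the right side of (1) computed under Gaussian errors, and put
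$$\Delta=\sup_{S\text{ convex}}\big|P(\sigma^{-1}\Omega^{1/2}X'\varepsilon\in S)-\gamma(S)\big|.$$

**Corollary 9.** *For the Lasso with any tuning parameters and any convex $M$,*
$$|\kappa(M)-\kappa_0(M)|\le3^p\Delta.$$
*If $p$ and the error law are fixed and $\max_i\Pi_{ii}\to0$ as $n\to\infty$, then $\Delta\to0$.*

*Proof.* For $s\in\{-1,0,1\}^p$, let $O_s=\{b:\operatorname{sgn}b=s\}$. Let $F_s$ be the set of $x\in[-1,1]^p$ with $x_j=s_j$ whenever $s_j\ne0$. By the optimality conditions, the event $\{\hat\beta-\beta\in M,\ \operatorname{sgn}\hat\beta=s\}$ is the event that $X'\varepsilon$ lies in the convex set
$$C\big(M\cap(O_s-\beta)\big)+\Lambda F_s.$$
These $3^p$ events partition the coverage event. So at every $\beta$, the coverage differs from its Gaussian value by at most $3^p\Delta$. Take infima and apply Theorem 1.

If $\max_i\Pi_{ii}\to0$, the Lindeberg theorem shows that $\sigma^{-1}\Omega^{1/2}X'\varepsilon$ converges in law to $\gamma$. Weak convergence to $\gamma$ is uniform over convex sets [12], so $\Delta\to0$. ∎

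The bound does not involve $\lambda$ or $M$. Any sequence of convex sets with $\kappa_0(M_n)=1-\alpha$ therefore has minimal coverage tending to $1-\alpha$, whatever the tuning. For consistent tuning, the sets given in [4] have limiting minimal coverage $0$ or $1$, as do those given in [1] for the adaptive Lasso.
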